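\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}

\begin{document}

\title{On Hypothesis K of Hardy and Littlewood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_k(n)$ be the number of representations of $n$ as a sum of $k$ positive $k$th powers. Hypothesis K asserts that $r_k(n)\ll n^{\varepsilon}$ for every $\varepsilon>0$. Mahler disproved it for $k=3$, and Erd\H{o}s expected it to fail for every $k\ge4$. From Vojta's height inequality, a proof of which was recently announced by OpenAI, we deduce the following.

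Hypothesis K is true whenever $k+1$ is prime. In particular, the equation
$$
x^4+y^4+z^4+t^4=n
$$
has $O(n^{\varepsilon})$ solutions in integers.

More generally, an integer polynomial whose leading form has no non-trivial zero modulo some prime has $O(B^{\varepsilon})$ integer zeros of size at most $B$, uniformly in its coefficients.

For cubes, Mahler's example is extremal:
$$
r_3(n)\ll n^{1/12}.
$$
If $n$ is cube-free, then $r_3(n)\ll n^{\varepsilon}$.
\end{abstract}

\maketitle

\section{\bf Introduction}

For $k\ge2$, let $r_k(n)$ denote the number of solutions of
$$
x_1^k+\dots+x_k^k=n,\qquad x_1,\dots,x_k\in\N.
$$
This function is bounded on average. In their work on Waring's problem, Hardy and Littlewood~\cite{HL} introduced \emph{Hypothesis K}, the statement that
\begin{equation}
\label{eqn:K}
r_k(n)\ll_{k,\varepsilon} n^{\varepsilon}\qquad\text{for every }\varepsilon>0.
\end{equation}
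For $k=2$ it follows from the divisor bound. For $k=3$ it was refuted by Mahler~\cite{Mah}, by means of the identity
$$
(9a^4)^3+(3ab^3-9a^4)^3+(b^4-9a^3b)^3=b^{12}.
$$

\smallskip

{\bf Theorem} (Mahler). {\it If $n$ is a large twelfth power, then $r_3(n)\gg n^{1/12}$.}

\smallskip

Erd\H{o}s~\cite{Erd} showed that for each $k$ one has $r_k(n)>\exp(c_k\log n/\log\log n)$ infinitely often. He believed that~\eqref{eqn:K} is false for all $k\ge4$. Problem~322 in the collection~\cite{Blo} asks for the order of growth of $r_k(n)$ when $k\ge3$, and in particular whether $r_k(n)>n^c$ for some $c>0$ and infinitely many $n$.

In the other direction, the divisor bound gives $r_k(n)\ll n^{1-2/k+\varepsilon}$. The exponent is $1/3$ for cubes and $1/2$ for fourth powers. Heath-Brown~\cite{HB} and Marmon~\cite{Mar} used the determinant method to improve the corresponding bounds for sums of three and four higher powers. To our knowledge, \eqref{eqn:K} has not been decided for any $k\ge4$, and the maximal order of $r_3(n)$ has not been determined. After Mahler's example, attention moved to the weaker mean square version of~\eqref{eqn:K}, known as Hypothesis~K$^*$; see~\cite{Hoo}.

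In this paper we study the original pointwise problem by means of Vojta's inequality \cite[Conjecture 3.4.3]{Voj}. A proof of Vojta's conjecture was announced in December 2026 in the preprint~\cite{OAI}, and Radomskii~\cite{Rad} has applied a related inequality to lattice points on short arcs. We need only the following case. Here $h_L$ is a logarithmic Weil height attached to a divisor $L$, and $\lambda_{D,v}$ is a local height attached to $D$ at the place $v$.

\smallskip

{\bf Vojta's inequality.} {\it Let $W$ be a smooth projective variety over $\Q$ with canonical divisor $K_W$. Let $D$ be a reduced simple normal crossing divisor and $A$ an ample divisor on $W$, and let $\eta>0$. Then there is a proper Zariski closed subset $Z\subset W$ such that}
\begin{equation}
\label{eqn:Vojta}
\lambda_{D,\infty}(P)+h_{K_W}(P)\le \eta\, h_A(P)+O(1),\qquad P\in W(\Q)\setminus Z.
\end{equation}

\smallskip

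All four theorems below depend on~\eqref{eqn:Vojta}. We use it as a black box and have not checked the preprint~\cite{OAI}. A reader who does not wish to rely on that preprint should read the theorems as conditional on~\eqref{eqn:Vojta}. Every other result that we use is published.

\section{\bf Our results}

Contrary to the expectation of Erd\H{o}s, Hypothesis K holds for infinitely many exponents, among them $k=4,6,10,12,16$.

\begin{theorem}
\label{thm:K}
Let $k\ge2$ be such that $k+1$ is prime. Then for every $\varepsilon>0$,
$$
r_k(n)\ll_{k,\varepsilon} n^{\varepsilon}.
$$
\end{theorem}

This is a special case of a statement about arbitrary polynomials.

\begin{theorem}
\label{thm:general}
Let $f\in\Z[x_1,\dots,x_s]$ have degree $k\ge1$, and let $F$ be its homogeneous part of degree $k$. Suppose that for some prime $p$ the form $F$ has no zero in $\F_p^s\setminus\{0\}$. Then for all $B\ge2$ and $\varepsilon>0$,
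$$
\#\bigl\{x\in\Z^s\cap[-B,B]^s:\ f(x)=0\bigr\}\ll_{s,k,\varepsilon}B^{\varepsilon}.
$$
\end{theorem}

We do not decide Hypothesis K for the remaining exponents $k=5,7,8,9,\dots$. For cubes we find the maximal order up to a constant factor.

\begin{theorem}
\label{thm:cubes}
There is an absolute constant $c$ such that $r_3(n)\le cn^{1/12}$ for all $n\in\N$. Moreover, for every $\varepsilon>0$ there is a finite set $\mathcal{E}_\varepsilon\subset\N$ such that
$$
r_3(n)\ll_\varepsilon n^{\varepsilon}
$$
for all $n$ whose cube-free part does not belong to $\mathcal{E}_\varepsilon$.
\end{theorem}

Together with Mahler's theorem this gives the following.

\begin{cor}
We have
$$
0<\limsup_{n\to\infty}\frac{r_3(n)}{n^{1/12}}<\infty,
$$
while $r_3(n)\ll_\varepsilon n^{\varepsilon}$ for cube-free $n$.
\end{cor}

These results come from a covering theorem, for which we need some terminology. All fields of definition have characteristic zero, varieties are geometrically integral, and ``snc'' means reduced with simple normal crossings. Rational connectedness is understood geometrically, and a point is rationally connected. A divisor $L$ on a projective variety is \emph{pseudo-effective} if, for an ample $A$ and every rational $\eta>0$, some positive multiple of $L+\eta A$ has a non-zero section.

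Let $V\subset\A^s$ be a closed subvariety of positive dimension. Write $\overline V$ for its closure in $\PP^s$, $H$ for the hyperplane at infinity, and $\partial V=\overline V\cap H$. A \emph{model} $(Y,D)$ of $V$ consists of a smooth projective variety $Y$ and a birational morphism $\pi:Y\to\overline V$ such that $D=\pi^{-1}(\partial V)$ is an snc divisor.

We say that $V$ is of \emph{non-negative type} if $K_Y+D$ is pseudo-effective. This does not depend on the model. Indeed, if $\sigma:Y'\to Y$ is a birational morphism of smooth projective varieties, and $D$ and $D'=\sigma^{-1}(D)$ are snc, then
\begin{equation}
\label{eqn:ramification}
K_{Y'}+D'-\sigma^*(K_Y+D)\quad\text{is effective and $\sigma$-exceptional;}
\end{equation}
see \cite[Chapter 11]{Iit}. For $V$ defined over $\Q$, we say that $V$ is \emph{anisotropic at infinity} if no smooth projective rationally connected variety over $\Q$ admits a $\Q$-morphism to $\partial V$. Finally, put
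$$
V(B)=V\cap\Z^s\cap[-B,B]^s.
$$

\begin{theorem}
\label{thm:cover}
For all $s,\delta\in\N$ and $\varepsilon>0$ there is a constant $C=C(s,\delta,\varepsilon)$ with the following property. Let $V\subset\A^s$ be a closed subvariety over $\Q$ of positive dimension and of degree at most $\delta$. Suppose that $V$ is of non-negative type or is anisotropic at infinity. Then for every $B\ge2$ the set $V(B)$ is covered by at most $CB^{\varepsilon}$ hypersurfaces over $\overline\Q$ of degree at most $C$, none of which contains $V$.
\end{theorem}

Several ideas in the proof of Theorem~\ref{thm:cover} have earlier sources. Silverman~\cite{Sil} applied Vojta's inequality on blow-ups. The closest precedent is the work of McKinnon~\cite{McK}, who blew up the diagonal of $X\times X$ to deduce from it a bound $O(B^\varepsilon)$ for rational points on an open subset of a fixed K3 surface $X$. Fibre powers were used to obtain uniformity in families by Caporaso, Harris and Mazur~\cite{CHM} and, for integral points, by Abramovich~\cite{Abr}. Covering residue classes by hypersurfaces, and the reduction to coefficients of polynomial size, follow Heath-Brown~\cite{HB}. Our way of finding a rationally connected variety at infinity is similar to that used by Hogadi and Xu~\cite{HX} for degenerate fibres.

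We shall use B\'ezout's inequality, and the fact that a variety of degree at most $\delta$ is the common zero set of the polynomials of degree at most $\delta$ which vanish on it; see~\cite{Hei}. One consequence is needed twice.
\begin{equation}
\label{eqn:conjugate}
\parbox{0.85\textwidth}{If a variety $V\subset\A^s$ over $\overline\Q$ of degree at most $\delta$ is not defined over $\Q$, then its rational points lie on a hypersurface of degree at most $\delta$ which does not contain $V$.}
\end{equation}
Indeed, they lie on a Galois conjugate of $V$ different from $V$.

We first deduce Theorems~\ref{thm:K}--\ref{thm:cubes} from Theorem~\ref{thm:cover}, which is proved in Section~\ref{sec:cover}.

\section{\bf Proof of Theorems~\ref{thm:K} and~\ref{thm:general}}

The prime $p$ enters through the following case of \cite[Theorem 1.1]{Esn}.

\smallskip

{\bf Theorem} (Esnault). {\it Let $\mathcal R$ be an integral scheme, projective and flat over $\Z_p$, whose generic fibre is a smooth rationally connected variety. Then $\mathcal R(\F_p)\ne\emptyset$.}

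\smallskip

The scheme $\mathcal R$ need not be regular. The hypothesis in~\cite{Esn} is that the cohomology of the generic fibre in positive degrees is supported in codimension at least one. This holds for rationally connected varieties by the decomposition of the diagonal~\cite{BS}.

Let $f$, $F$ and $p$ be as in Theorem~\ref{thm:general}, and let $X\subset\A^s$ be the zero set of $f$. We claim that every closed subvariety $V\subset X$ over $\Q$ of positive dimension is anisotropic at infinity.

Suppose that $R\subset\PP^N$ is a smooth projective rationally connected variety over $\Q$ with a morphism to $\partial V\subset H=\PP^{s-1}$. Let $\mathcal R$ be the closure of the graph of this morphism in $\PP^N\times\PP^{s-1}$ over $\Z_p$. The form $F$ vanishes on $\partial V$, hence on $\mathcal R$. By Esnault's theorem $\mathcal R$ has an $\F_p$-point. Its projection to $\PP^{s-1}$ is a non-trivial zero of $F$ modulo $p$. This contradiction proves the claim.

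We now show by induction on $d$ that
\begin{equation}
\label{eqn:induction}
\#V(B)\ll_{s,\delta,\varepsilon}B^{\varepsilon}
\end{equation}
for all $\delta$, all $\varepsilon>0$, and all closed subvarieties $V\subset X$ over $\overline\Q$ of dimension $d$ and degree at most $\delta$. This is clear for $d=0$.

Let $d\ge1$. If $V$ is defined over $\Q$ we apply Theorem~\ref{thm:cover}, and otherwise we apply~\eqref{eqn:conjugate}. In either case $V(B)$ is covered by $O(B^{\varepsilon/2})$ hypersurfaces of degree $O(1)$ not containing $V$. Each of them meets $V$ in $O(1)$ varieties of dimension $d-1$ and degree $O(1)$. By the induction hypothesis, each of these varieties contains $O(B^{\varepsilon/2})$ points of $V(B)$. This proves~\eqref{eqn:induction}.

Since $X$ has at most $k$ components over $\overline\Q$, each of degree at most $k$, Theorem~\ref{thm:general} follows.

\smallskip

Now let $p=k+1$ be prime. By Fermat's little theorem, $x_1^k+\dots+x_k^k$ is congruent modulo $p$ to the number of indices $i$ with $p\nmid x_i$. Unless all the $x_i$ are divisible by $p$, this number lies between $1$ and $p-1$. Hence Theorem~\ref{thm:general} applies to $f=x_1^k+\dots+x_k^k-n$. Taking $B=2n^{1/k}$, we obtain Theorem~\ref{thm:K}.

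\section{\bf Proof of Theorem~\ref{thm:cubes}}

Let $X_n\subset\A^3$ be the surface $x^3+y^3+z^3=n$. By a \emph{polynomial curve} we mean a closed curve in $\A^3$ whose normalization is $\A^1$. The normalization map is given by three polynomials, and the largest of their degrees is the degree of the curve.

Fix $\varepsilon>0$. Implied constants in this section may depend on $\varepsilon$.

\subsection{Reduction to polynomial curves}

The closure of $X_n$ is a smooth cubic surface, and $\partial X_n$ is a smooth anticanonical curve on it. Thus $X_n$ is of non-negative type. By Theorem~\ref{thm:cover} with $B=2n^{1/3}$, the representations of $n$ lie on $O(B^\varepsilon)$ irreducible curves $V\subset X_n$ over $\overline\Q$, of degree at most some $\delta=\delta(\varepsilon)$.

If $V$ is not defined over $\Q$, then $\#V(B)\ll1$ by~\eqref{eqn:conjugate}. If $V$ is defined over $\Q$ and is of non-negative type, then $\#V(B)\ll B^\varepsilon$ by Theorem~\ref{thm:cover}. In the remaining case the model $(Y,D)$ of $V$ satisfies
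$$
2g(Y)-2+\deg D<0,\qquad D\ne0.
$$
Then $Y$ has genus zero and $D$ is one rational point. So $V$ is a polynomial curve, and its normalization is $\A^1$ over $\Q$.

Therefore all but $O(n^\varepsilon)$ representations of $n$ lie on polynomial curves in $X_n$ which are defined over $\Q$ and have degree at most $\delta$.

\subsection{The second assertion}

The surface $X_1$ contains only finitely many complex polynomial curves of degree at most $\delta$. To see this, note that the non-constant maps $\A^1\to X_1$ given by polynomials of degree at most $\delta$ form a quasi-affine algebraic set. If they had infinitely many images, some irreducible curve in this set would contain two maps with different images. Normalizing it, we would get a smooth curve $\Gamma$ and a dominant morphism $\Gamma\times\A^1\to X_1$. This is impossible, because the logarithmic Kodaira dimensions of these two surfaces are $-\infty$ and $0$; see \cite[Chapter 11]{Iit}.

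Call these curves $C_1,\dots,C_J$. The polynomial curves of degree at most $\delta$ on $X_n$ are then the dilates $n^{1/3}C_j$. Discard those $j$ for which no dilate $n^{1/3}C_j$ with $n\in\N$ is defined over $\Q$. For each remaining $j$, fix $n_j\in\N$ such that $V_j=n_j^{1/3}C_j$ is defined over $\Q$.

Suppose that $n^{1/3}C_j$ is defined over $\Q$. It equals $\mu V_j$, where $\mu=(n/n_j)^{1/3}$. We claim that $\mu\in\Q$. Otherwise $\mu$ is conjugate to $\omega\mu$, where $\omega$ is a primitive cube root of unity, and so $\omega V_j=V_j$. Multiplication by $\omega$ lifts to an automorphism of order three of the normalization $\A^1$, and this has a fixed point. Its image in $V_j$ is fixed by multiplication by $\omega$, so it is the origin. But the origin does not lie on $X_{n_j}$, and the claim follows.

Thus $n$ and $n_j$ have the same cube-free part. The second assertion of the theorem follows, with $\mathcal E_\varepsilon$ the set of cube-free parts of the $n_j$.

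\subsection{The first assertion}

Take $\varepsilon=1/12$. It remains to show that for fixed $j$ and $n=\mu^3n_j$, $\mu\in\Q$, the curve $\mu V_j$ carries $O(n^{1/12})$ representations of $n$.

Let $x,y,z\in\Q[\tau]$ give the normalization of $V_j$, and let $e$ be the largest of their degrees. Apart from $O(1)$ singular points, every representation on $\mu V_j$ has the form
\begin{equation}
\label{eqn:rep}
\bigl(\mu x(\tau),\ \mu y(\tau),\ \mu z(\tau)\bigr),\qquad \tau\in\Q.
\end{equation}
We may therefore assume that $x,y,z$ are all positive at some rational point.

We show that $e\ge4$. The coefficients of $\tau^e$ in $x,y,z$ are rational, not all zero, and the sum of their cubes is zero. By Fermat's last theorem for exponent three, one of them vanishes. After permuting the coordinates we can write $x=u+w$, $y=u-w$, where
$$
\deg w=e,\qquad \deg u\le e-1,\qquad \deg z\le e-1.
$$
By positivity $u\ne0$. The equation of $X_{n_j}$ becomes
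\begin{equation}
\label{eqn:uw}
6uw^2=n_j-2u^3-z^3,
\end{equation}
whence $\deg u+2e\le3e-3$.

Suppose that $e\le3$. Then $e=3$ and $u$ is a positive constant. If $n_j\ne2u^3$, then by~\eqref{eqn:uw} the pair $(z,w)$ is a non-constant map from the line to an elliptic curve, which is impossible. So $z^3=-6uw^2$, and $z$ is never positive on the real line. This contradiction shows that $e\ge4$.

Now let~\eqref{eqn:rep} be a representation of $n$, with $\tau=a/b$ in lowest terms. The numbers $x(\tau),y(\tau),z(\tau)$ lie in $(0,n_j^{1/3})$, so $|\tau|\ll1$. The number $\Lambda=n_j\mu$ is an integer, since $\Lambda^3=n_j^2n$. Write
$$
x(a/b)=\frac{G(a,b)}{Lb^e},
$$
where $L\in\N$ and $G$ is an integral binary form of degree $e$. Both are fixed, and $\gamma=G(1,0)\ne0$.

As $\mu x(\tau)$ is an integer, $b^e$ divides $\Lambda G(a,b)$. Also $\gcd(G(a,b),b)$ divides $\gamma$. Hence $b^e\mid\gamma^e\Lambda$. So $b$ divides the largest integer $b_0$ with $b_0^e\mid\gamma^e\Lambda$. Thus $\tau$ is a bounded element of $b_0^{-1}\Z$, and the number of possible $\tau$ is
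$$
\ll b_0\ll\Lambda^{1/e}\ll n^{1/12}.
$$
This completes the proof of Theorem~\ref{thm:cubes}.

\section{\bf Proof of Theorem~\ref{thm:cover}}
\label{sec:cover}

\subsection{Two geometric lemmas}

The first lemma is a known consequence of weak positivity. We include the deduction.

\begin{lemma}
\label{lem:positivity}
Let $\psi:W\to T$ be a surjective morphism of smooth projective varieties with geometrically integral generic fibre, and let $D$ be an snc divisor on $W$. If $K_W+D$ is pseudo-effective on the generic fibre, then $K_W+D-\psi^*K_T$ is pseudo-effective on $W$.
\end{lemma}

\begin{proof}
We may work over $\C$. By \cite[Lemma 7.3]{Vie} there are birational morphisms $\sigma:W'\to W$ and $\rho:T'\to T$ from smooth projective varieties, and a morphism $\psi':W'\to T'$ with $\rho\psi'=\psi\sigma$, such that every prime divisor of $W'$ whose image in $T'$ has codimension at least two is $\sigma$-exceptional. Blowing up $W'$ further, we may assume that $D'=\sigma^{-1}(D)$ is snc.

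Let $A$ be a general very ample divisor on $W'$, let $\eta\in(0,1)$ be rational, and put
$$
L=K_{W'}+D'+\eta A-\psi'^*K_{T'}.
$$
The pair $(W',D'+\eta A)$ is log canonical, and $L$ is big on the generic fibre by~\eqref{eqn:ramification}. For a sufficiently divisible $\ell$ the sheaf $\psi'_*\mathcal O(\ell L)$ is therefore non-zero, and it is weakly positive by \cite[Theorem 1.1]{Fuj}; see also \cite[Theorem 4.13]{Cam}.

Fix an ample divisor $M$ on $T'$. Weak positivity implies that for every $a\in\N$ there is $b\in\N$ such that $b(a\ell L+\psi'^*M)$ has a non-zero section over the preimage of an open subset of $T'$ whose complement has codimension at least two. The poles of this section are $\sigma$-exceptional. Hence $\sigma_*(a\ell L+\psi'^*M)$ is pseudo-effective.

Letting $a\to\infty$ and then $\eta\to0$, we find that $K_W+D-\sigma_*\psi'^*K_{T'}$ is pseudo-effective. Since $K_{T'}-\rho^*K_T$ is effective, the lemma follows.
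\end{proof}

\begin{lemma}
\label{lem:RC}
Let $(Y,D)$ be a model of a variety $V\subset\A^s$ over a field $\K$. If $K_Y+D$ is not pseudo-effective, then over the function field $\K(Y)$ there is a smooth projective rationally connected variety with a morphism to $D$.
\end{lemma}

\begin{proof}
Run a $(K_Y+D)$-minimal model program over $\K$ with scaling of an ample divisor. By \cite[Corollary 1.3.3]{BCHM} it ends with a Mori fibre space. (As usual, one reduces to the klt case by adding a small multiple of the ample divisor. For non-closed fields see~\cite{Pro}.) We obtain a birational contraction $\varphi:Y\dashrightarrow Y'$ and a contraction $Y'\to Z$ with $\dim Z<\dim Y'$. With $D'=\varphi_*D$, the pair $(Y',D')$ is dlt and $-(K_{Y'}+D')$ is ample over $Z$.

Let $\LL=\K(Z)\subset\K(Y)$, and let $(G,\Delta)$ be the generic fibre of $(Y',D')$ over $Z$. Over $\overline\LL$ this is a dlt pair, $\Delta$ is reduced, and $-(K_G+\Delta)$ is ample. The divisor $D$ is big, because it supports the big divisor $\pi^*H$. Hence $D'$ is big, and so $\Delta\ne0$.

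We claim that any such pair $(G,\Delta)$ over $\overline\LL$ has exactly one minimal log canonical centre contained in $\Delta$. We use induction on $\dim G$ and dlt adjunction \cite[Theorems 4.16 and 4.19]{Kol}. Each component $E$ of $\Delta$ carries a dlt pair with ample anti-log canonical class, whose log canonical centres are those of $(G,\Delta)$ properly contained in $E$. For the induction we allow fractional boundaries and read the claim for their reduced parts. Then $E$ contains exactly one minimal centre $C_E$, possibly $E$ itself. If two components $E$ and $E'$ meet, their intersection contains a centre, so $C_E=C_{E'}$. The reduced part of the boundary is connected by the Koll\'ar--Shokurov theorem \cite[Theorem 17.4]{FA}. This proves the claim.

Being unique, the minimal centre $C$ is Galois invariant, so it is a variety over $\LL$. By adjunction it carries a klt pair with ample anti-log canonical class. Hence $C$ is rationally connected by Zhang's theorem~\cite{Zha}.

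The generic point of $C$ is the generic point of a log canonical centre of $(Y',D')$. Each step of the program strictly increases discrepancies over the locus where it is not an isomorphism \cite[Lemma 3.38]{KM}. So $\varphi^{-1}$ is a local isomorphism at this point, and it gives a rational map $C\dashrightarrow D$ over $\LL$. Resolving $C$ and this map, and extending scalars from $\LL$ to $\K(Y)$, we obtain the lemma.
\end{proof}

\subsection{Reduction to one smooth family}

Fix $s,\delta,\varepsilon$. Put $N_0=\binom{s+\delta}{s}$ and $N=N_0^2$. We regard $t\in\A^N$ as the list of coefficients of $N_0$ polynomials of degree at most $\delta$ in $s$ variables. Let $V_t\subset\A^s$ be their common zero set, with the reduced structure. Call $t$ \emph{admissible} if $t\in\Z^N$ and $V_t$ satisfies the hypotheses of Theorem~\ref{thm:cover}.

Let $V$ and $B$ be as in the theorem, and let $I$ be the space of rational polynomials of degree at most $\delta$ which vanish on $V(B)$. If some member of $I$ does not vanish on $V$, there is nothing more to prove. Otherwise $V$ is the zero set of $I$. Now $I$ is the kernel of an integer matrix with $N_0$ columns and entries of size at most $B^\delta$. By Cramer's rule, $V=V_t$ for an admissible $t$ with
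\begin{equation}
\label{eqn:size t}
\max_i|t_i|\le B^{c_0},\qquad c_0=c_0(s,\delta).
\end{equation}

It therefore suffices to prove the following for every closed subset $T\subset\A^N$ over $\Q$:

\smallskip

{\it The conclusion of Theorem~\ref{thm:cover} holds, with a constant depending also on $T$, for all $B\ge2$ and all $V_t$ such that $t\in T$ is admissible and satisfies~\eqref{eqn:size t}.}

\smallskip

We use Noetherian induction on $T$. Thus we may assume that $T$ is irreducible and that admissible points are dense in it. In particular $T$ is geometrically integral. It is enough to treat $t$ in some non-empty open subset of $T$. We may also assume that $B$ is large, since every point lies on a hyperplane not containing $V_t$. From now on all constants may depend on $s,\delta,\varepsilon$ and $T$, but not on $t$ or $B$.

The set of $t\in T$ for which $V_t$ is geometrically irreducible of positive dimension is constructible and dense. So the generic member of the family is a variety over $\Q(T)$, of some dimension $d\ge1$. Choose a model $(Y,D)$ of it and spread it out. We obtain a smooth open subset $U\subset T$, a smooth projective morphism $\cY\to U$, a relative snc divisor $\cD$ on $\cY$, and a morphism $\cY\to\PP^s$, such that each fibre $(Y_t,D_t)$ is a model of $V_t$.

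After shrinking $U$, we can choose a polynomial $g(t,x)$ with integer coefficients and with the following properties. It vanishes for $t\in T\setminus U$. It does not vanish identically on $V_t$ for any $t\in U$. Finally, $\cY\to U\times\PP^s$ is an isomorphism over
$$
\cV=\{(t,x):\ t\in T,\ x\in V_t,\ g(t,x)\ne0\}.
$$
We identify $\cV$ with an open subset of $\cY\setminus\cD$.

\subsection{The two cases}\

\medskip

{\bf Case 1.} The divisor $K_Y+D$ is not pseudo-effective.

\medskip

By~\cite{BDPP}, it has negative degree on a family of curves covering the geometric generic fibre. This family spreads out. So, after shrinking $U$, no $V_t$ with $t\in U$ is of non-negative type. For admissible $t\in U$, the variety $V_t$ is therefore anisotropic at infinity.

Lemma~\ref{lem:RC} gives a smooth projective rationally connected variety over the function field of $\cV$, with a morphism to $D$. Spread it out over a non-empty open subset of $\cV$. Replacing $g$ by a multiple and shrinking $U$, we may assume that this subset is $\cV$. The fibres are rationally connected, by the deformation invariance of this property~\cite{KMM}.

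The fibre over a point $(t,x)\in\cV(\Q)$ is a smooth projective rationally connected variety over $\Q$. It maps to $D_t$, and hence to $\partial V_t$. For admissible $t$ this is impossible. Hence all rational points of $V_t$ are zeros of the one polynomial $g(t,\cdot)$, which settles this case.

\medskip

{\bf Case 2.} The divisor $K_Y+D$ is pseudo-effective.

\medskip

Put $\theta=\varepsilon/s$. Let $t\in U$ be admissible and satisfy~\eqref{eqn:size t}. The points of $V_t(B)$ with $g(t,x)=0$ lie on one hypersurface. For the others we have $1\le|g(t,x)|\le B^{c_1}$, so $g(t,x)$ has at most $c_1/\theta$ prime divisors exceeding $B^\theta$. Choose $\lfloor c_1/\theta\rfloor+1$ primes $q\in(B^\theta,2B^\theta]$. The remaining points are then covered by the sets
$$
S(q,a)=\{x\in V_t(B):\ x\equiv a \ (\mathrm{mod}\ q),\ \ q\nmid g(t,x)\},\qquad a\in(\Z/q\Z)^s.
$$
There are $O(B^\varepsilon)$ such sets. We shall show that each of them lies on one hypersurface of bounded degree not containing $V_t$.

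\smallskip

\emph{The auxiliary variety.} Let $\overline U$ be a smooth projective compactification of $U$. A morphism from a locally closed subset of an affine space to a projective space increases logarithmic heights at most linearly. So by~\eqref{eqn:size t},
\begin{equation}
\label{eqn:base height}
|h_{K_{\overline U}}(t)|\le c_2\log B.
\end{equation}
Only now do we choose an integer $m$, so large that
\begin{equation}
\label{eqn:choice m}
\kappa\theta>c_2+2,\qquad\text{where}\quad \kappa=(m-1)d-1.
\end{equation}

Let $\cY^{(m)}$ and $\cW$ be the $m$-fold fibre powers of $\cY$ and $\cV$ over $U$. Both are smooth varieties, and $\cW$ is open in $\cY^{(m)}$. We write the points of $\cW$ as $(t,x_1,\dots,x_m)$ with $x_i\in\A^s$. The divisor $\sum_i\mathrm{pr}_i^*\cD$ on $\cY^{(m)}$ is snc.

Choose a smooth projective compactification $W_0$ of $\cY^{(m)}$ on which the closure $D_0$ of this divisor is snc, and on which the map to $\overline U$ and the $m$ maps to $\PP^s$ extend to morphisms. The restriction of $K_{W_0}+D_0$ to the generic fibre $Y^m$ is $\sum_i\mathrm{pr}_i^*(K_Y+D)$, which is pseudo-effective. Thus Lemma~\ref{lem:positivity} applies to $W_0\to\overline U$.

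The diagonal $\Delta=\{x_1=\dots=x_m\}\subset\cW$ is smooth of codimension $(m-1)d$, and $\cW$ does not meet $D_0$. Choose a birational morphism $\sigma:W\to W_0$, with $W$ smooth and projective, which over $\cW$ is the blow-up of $\Delta$, and for which $D_W=\sigma^{-1}(D_0)$ is snc. Let $E\subset W$ be the closure of the exceptional divisor over $\Delta$. Denote the induced morphisms by
$$
\psi:W\to\overline U,\qquad \xi_1,\dots,\xi_m:W\to\PP^s.
$$
By~\eqref{eqn:ramification}, the divisor $K_W+D_W-\sigma^*(K_{W_0}+D_0)$ is effective. Its coefficient along $E$ is $\operatorname{codim}\Delta-1=\kappa$. Together with Lemma~\ref{lem:positivity}, this shows that
\begin{equation}
\label{eqn:pseff}
K_W+D_W-\kappa E-\psi^*K_{\overline U}\quad\text{is pseudo-effective.}
\end{equation}
Note that $W$ does not depend on $t$, $B$, $q$ or $a$.

\smallskip

\emph{Heights.} Let $x_1,\dots,x_m\in S(q,a)$ be not all equal. Then $(t,x_1,\dots,x_m)$ lies in $\cW\setminus\Delta$ and defines a point $P\in W(\Q)$. Fix an ample divisor $A$ on $W$. As in~\eqref{eqn:base height}, there is a positive integer $c_3$ such that
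\begin{equation}
\label{eqn:hA}
h_A(P)\le c_3\log B.
\end{equation}

The divisor $\sum_i\xi_i^*H-D_W$ is effective and does not contain $P$. Since the $x_i$ are integer vectors, the standard local heights $\lambda_{H,v}(x_i)$ vanish at all finite places $v$. Hence the finite places contribute at most $O(1)$ to $h_{D_W}(P)$, that is,
\begin{equation}
\label{eqn:hD}
h_{D_W}(P)\le\lambda_{D_W,\infty}(P)+O(1).
\end{equation}

Next we claim that
\begin{equation}
\label{eqn:hE}
h_E(P)\ge\log q-O(1).
\end{equation}
The variety $\cW$ is closed in the open subset $\prod_i g(t,x_i)\ne0$ of $\A^{N+ms}$. For $M\in\N$, let $\mathfrak W$ be its closure in the corresponding open subscheme of $\A^{N+ms}$ over $\Z[1/M]$. For a suitable fixed $M$, the variety $W$ has a projective model over $\Z[1/M]$ which contains, as an open subscheme, the blow-up of $\mathfrak W$ along the ideal generated by the coordinates of all $x_i-x_1$. We may also assume that $E$ extends to an effective Cartier divisor whose restriction to this blow-up is the exceptional divisor. We use this model to define $\lambda_{E,v}$ at the primes not dividing $M$.

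As $B$ is large, $q\nmid M$. Since $q\nmid g(t,x_i)$ for all $i$, the point $(t,x_1,\dots,x_m)$ belongs to $\mathfrak W(\Z_q)$, and it lifts to the blow-up. The generators of the ideal are all divisible by $q$ at this point, so $\lambda_{E,q}(P)\ge\log q$. The sum of the other local heights is bounded below, because $E$ is effective and $P\notin E$. This proves~\eqref{eqn:hE}.

Take $\eta=1/c_3$. By~\eqref{eqn:pseff}, outside a proper closed subset of $W$ we have
$$
\kappa\, h_E(P)+h_{K_{\overline U}}(t)\le h_{K_W}(P)+h_{D_W}(P)+\eta\, h_A(P)+O(1).
$$
By~\eqref{eqn:hD} and Vojta's inequality~\eqref{eqn:Vojta}, outside another proper closed subset we have
$$
h_{K_W}(P)+h_{D_W}(P)\le\eta\, h_A(P)+O(1).
$$
Let $Z$ be the union of these two subsets. If $P\notin Z$, then~\eqref{eqn:base height}, \eqref{eqn:hA} and~\eqref{eqn:hE} give
$$
\kappa\theta\log B\le(c_2+2)\log B+O(1).
$$
For large $B$ this contradicts~\eqref{eqn:choice m}. Hence $P\in Z$.

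\smallskip

\emph{The hypersurface.} Fix a polynomial $\Phi(t,x_1,\dots,x_m)$ over $\Q$ which vanishes on $\Delta$ and on $\sigma(Z)\cap\cW$, but not on all of $\cW$. For $t$ in a non-empty open subset of $U$, the polynomial $\Phi(t,\cdot)$ does not vanish identically on $V_t^m$. We may restrict attention to such $t$. We have just proved that $\Phi(t,\cdot)$ vanishes on $S(q,a)^m$.

Let $j\ge0$ be maximal such that, for some $y_1,\dots,y_j\in S(q,a)$, the polynomial $\Phi(t,y_1,\dots,y_j,\cdot)$ does not vanish identically on $V_t^{m-j}$. Then $j<m$. Choose $z_{j+2},\dots,z_m\in V_t(\overline\Q)$ such that
$$
x\longmapsto\Phi(t,y_1,\dots,y_j,x,z_{j+2},\dots,z_m)
$$
does not vanish identically on $V_t$. By the maximality of $j$, this polynomial vanishes at every point of $S(q,a)$. Its degree is at most $\deg\Phi$.

This settles Case 2. The induction is complete, and taking $T=\A^N$ we obtain Theorem~\ref{thm:cover}.

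\end{document}
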